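\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stability and collective excitations of a multicomponent Bose-condensed gas:\\ a universal limit from exact moment inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far other condensates can protect a harmonically trapped attractive condensate against collapse. We work with the coupled Gross-Pitaevskii equations and make no ansatz. For equal masses and trap frequencies we prove that every stable state satisfies $N_1|a_{11}|/a_0<\frac23(N/N_1)^{1/4}$. Here $N_1$ and $a_{11}<0$ are the atom number and scattering length of the attractive species, $N$ is the total atom number, and $a_0$ is the oscillator length. The bound holds for any number of components, all other scattering lengths and all trap displacements. The exponent is optimal, and for $N\gg N_1$ the constant is optimal within a factor of two. We extend the bound to unequal masses and traps, relate it to the lowest excitation frequency, and obtain the phase diagram of two identical attractive condensates up to universal constants.
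\end{abstract}

\maketitle

\section{Introduction}

Mixtures of Bose-Einstein condensates have been available since 1997 \cite{Myatt}, and their scattering lengths can now be tuned widely \cite{Papp}. A single condensate with $a_{11}<0$ in an isotropic trap is metastable only while
\begin{equation}\label{k}
k=-N_1a_{11}/a_0
\end{equation}
stays below a critical value $k_1$, known numerically to be about $0.575$ \cite{Ruprecht}. It is natural to ask how much other species can raise this threshold.

Busch, Cirac, P\'erez-Garc\'{\i}a and Zoller \cite{Busch} studied this question with a moment method for two Gaussians pinned at the trap centers. They found that interspecies repulsion enlarges the stable region. According to their phase boundary, any $k$ can be stabilized by a repulsion of order $k^5$. The Gaussian analysis of Tsurumi, Morise and Wadati \cite{Wadati} further suggests that the critical number of an attractive species can remain proportional to the number of atoms in a large repulsive one. Numerical work has treated particular parameters \cite{Adhikari} and has shown that imposing a symmetry can hide instabilities \cite{Gordon}.

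Less is known rigorously. Kim and Zubarev \cite{Kim} derived an exact dilation condition for one component, but evaluated it on a trial function. Noris, Tavares and Verzini constructed stable two-component states for small atom numbers \cite{NTV1,NTV2}. In bounded domains their sufficient condition is uniform in the repulsion, and they left the converse open \cite{NTV2}. Sharp thresholds are known in two dimensions, also for displaced traps \cite{planar}. These concern global energy minima, which do not exist in three dimensions when $a_{11}<0$. We know of no earlier limit on $k$ in three dimensions that is valid for all stable states and uniform in the other interactions.

The purpose of this paper is to prove such a limit and to show that it has the optimal order. For equal masses and trap frequencies it reads
\begin{equation}\label{intro}
k<\tfrac23\,(N/N_1)^{1/4}.
\end{equation}
It excludes both Gaussian predictions just described. The mechanism is simple. Other species help by letting the attractive cloud spread out, and a wide cloud is easy to polarize. But a rigid shift of the whole mixture costs only trap energy, as in Kohn's theorem \cite{Kohn}, and this limits the polarizability in a stable state. We express this as an exact moment inequality, in the spirit of the sum rule method \cite{Stringari}, and evaluate it with the conformal test functions that Hersch introduced in spectral geometry \cite{Hersch}.

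In Sec.~\ref{basic} we define the model and derive the moment inequality. Section~\ref{general} contains the bound and its refinement involving the excitation spectrum. In Sec.~\ref{concentric} we construct stable states in concentric traps which show how close the bound is to optimal. Section~\ref{displaced} treats identical condensates in displaced traps, for both signs of $a_{12}$.

\section{Basic equations}\label{basic}

\subsection{The model}

We consider $K\ge1$ condensates at zero temperature, without losses. Species $j$ has $N_j$ atoms of mass $m_j$ in a trap of frequency $\omega_j$ centered at $\vec c_j$. Masses and frequencies are measured in units of those of species 1, $M$ and $\omega$. Lengths are in units of $a_0=(\hbar/M\omega)^{1/2}$ and energies in units of $\hbar\omega/2$. The energy is
\begin{align}\label{E}
E={}&\sum_j\int\Big(\frac{|\nabla\Psi_j|^2}{m_j}+V_j|\Psi_j|^2\Big)\nonumber\\
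&+\frac12\sum_{j,l}g_{jl}\int|\Psi_j|^2|\Psi_l|^2,
\end{align}
with $V_j=m_j\omega_j^2|\vec x-\vec c_j|^2$ and $\int|\Psi_j|^2=N_j$. The Gross-Pitaevskii equations are $2i\partial_t\Psi_j=\delta E/\delta\Psi_j^*$. The real symmetric matrix $g_{jl}$ is arbitrary, and $N_1g_{11}=-8\pi k$.

A stationary state $\psi$ is a finite-energy solution of $H_j\psi_j=0$, where
\begin{equation}\label{H}
H_j=-\nabla^2/m_j+V_j+\sum_lg_{jl}|\psi_l|^2-\mu_j .
\end{equation}
Such solutions are smooth and decay rapidly, together with their derivatives. We call a perturbation $u$ admissible if ${\rm Re}\langle\psi_j,u_j\rangle=0$ for every $j$. The second-order change of $E$ at fixed atom numbers is
\begin{align}\label{Q}
Q(u)={}&\sum_j\langle u_j,H_ju_j\rangle\nonumber\\
&+2\sum_{j,l}g_{jl}\int{\rm Re}(\psi_j^*u_j)\,{\rm Re}(\psi_l^*u_l).
\end{align}
The state is {\em stable} if $Q\ge0$ for all admissible $u$. It is {\em strictly stable} if, in addition, $Q$ vanishes only for the phase rotations $u_j=i\theta_j\psi_j$. Every local minimum of $E$ is stable, and every strictly stable state is a local minimum. No symmetry of $\psi$ is assumed.

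For nodeless states, $\psi_j>0$, this is the usual criterion of real excitation frequencies. In that case $H={\rm diag}(H_j)$ is positive on real admissible functions $p$. Write $Q(p)=\langle p,Lp\rangle$. The linearized equations reduce to $HLp=4\Omega^2p$, so the lowest frequency is given by
\begin{equation}\label{Omega}
4\Omega^2=\min_p\frac{Q(p)}{\langle p,H^{-1}p\rangle}.
\end{equation}
A nodeless state that is not stable therefore has an exponentially growing mode.

If a state is stable and $g_{jj}\le0$, then $\psi_j$ is nodeless up to a constant phase. Indeed, perturbing only component $j$ in Eq.~(\ref{Q}) gives $H_j\ge0$, so $\psi_j$ is the ground state of $H_j$.

\subsection{Moment inequalities}

Let $Q(\cdot,\cdot)$ be the bilinear form of $Q$. The translations $\partial_a\psi$, $a=1,2,3$, are admissible. Differentiating $H_j\psi_j=0$ with respect to $x_a$ gives, for admissible $u$,
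\begin{equation}\label{Kohn}
Q(\partial_a\psi,u)=-2\sum_jm_j\omega_j^2\int x_a\,{\rm Re}(\psi_j^*u_j).
\end{equation}
The coupling constants and the trap centers have dropped out. In particular $Q(\partial_a\psi,\partial_b\psi)=\delta_{ab}N_1/\eta$, where
\begin{equation}\label{eta}
\eta=\frac{N_1}{\sum_jN_jm_j\omega_j^2}
\end{equation}
is the share of species 1 in the total spring constant. For equal masses and frequencies $\eta=N_1/N$.

Let $\rho=|\psi_1|^2/N_1$ and $\langle F\rangle=\int\rho F$. Take a real function $f$ with bounded gradient and $\langle f\rangle=0$, and put $p_f=(f\psi_1,0,\dots,0)$. From $H_1\psi_1=0$ we have $\langle f\psi_1,H_1f\psi_1\rangle=N_1\langle|\nabla f|^2\rangle$. For any vector $\vec b$, Eq.~(\ref{Kohn}) then yields
\begin{align}
\frac{Q(p_f+\vec b\cdot\nabla\psi)}{N_1}={}&\langle|\nabla f|^2\rangle-16\pi k\int\rho^2f^2\nonumber\\
&-4\vec b\cdot\langle\vec xf\rangle+|\vec b|^2/\eta .
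\end{align}
Choosing $\vec b=2\eta\langle\vec xf\rangle$, we find that every stable state obeys
\begin{equation}\label{moment}
\langle|\nabla f|^2\rangle-16\pi k\int\rho^2f^2\ \ge\ 4\eta\,|\langle\vec xf\rangle|^2 .
\end{equation}
This inequality involves only the density of species 1. The rest of the mixture enters through the single number $\eta$.

For $k\ge0$ the choice $f=x_a-\langle x_a\rangle$ bounds the width of the cloud in each direction,
\begin{equation}\label{width}
\langle(x_a-\langle x_a\rangle)^2\rangle\le\frac1{2\sqrt\eta}.
\end{equation}

\section{Arbitrary mixtures}\label{general}

\subsection{Equations}

For a center $\vec x_0$ and a length $\ell>0$ define
\begin{gather}
\vec y=\frac{\vec x-\vec x_0}{\ell},\qquad \zeta=\frac2{1+|\vec y|^2},\nonumber\\
f_a=\zeta y_a\quad(a=1,2,3),\qquad f_4=\zeta-1 .
\end{gather}
These four functions describe three dipole deformations and one breathing deformation. They are the components of the stereographic map onto the unit sphere in $\mathbb R^4$, so that
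\begin{equation}\label{sphere}
\sum_{a=1}^4f_a^2=1,\qquad\sum_{a=1}^4|\nabla f_a|^2=\frac{3\zeta^2}{\ell^2}.
\end{equation}

As in Hersch's argument \cite{Hersch}, one can choose $\vec x_0$ and $\ell$ so that all four means vanish. To see this, consider
\begin{equation}
\Phi(\vec x_0,\ell)=\big\langle\ln(\ell+|\vec x-\vec x_0|^2/\ell)\big\rangle .
\end{equation}
It exceeds both $\ln\ell$ and $2\langle\ln|\vec x-\vec x_0|\rangle-\ln\ell$. Since $\rho$ is bounded, $\langle\ln|\vec x-\vec x_0|\rangle$ is bounded below and diverges as $|\vec x_0|\to\infty$. Hence $\Phi$ has a minimum. Its derivatives with respect to $x_{0a}$ and $\ell$ are $-\langle f_a\rangle/\ell$ and $\langle f_4\rangle/\ell$, and they vanish there.

With this choice $\langle\zeta\rangle=1$. Since $\zeta|\vec y|^2=2-\zeta$, we get $\sum_{a=1}^3\langle x_af_a\rangle=\ell$, and therefore
\begin{equation}\label{trace}
\sum_{a=1}^3\langle x_af_a\rangle^2\ge\ell^2/3 .
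\end{equation}
Put $\tau=\langle\zeta^2\rangle$ and $B=\ell^3\int\rho^2$. We sum Eq.~(\ref{moment}) over the four functions and multiply by $\ell^3$:
\begin{equation}\label{ell}
16\pi kB\le3\tau\ell-\frac43\eta\ell^5\le\frac{12}5\,\tau\Big(\frac{9\tau}{20\eta}\Big)^{1/4}.
\end{equation}
The last expression is the maximum of the middle one over $\ell$.

\subsection{Stability}

It remains to bound $B$ from below. We use the polynomial
\begin{equation}
\Pi(\zeta)=(\zeta-\tfrac25)(\zeta+\tfrac95),
\end{equation}
which is positive exactly for $|\vec y|<2$ and has mean $\langle\Pi\rangle=\tau+\frac{17}{25}$. Dropping its negative part and applying the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\big(\tau+\tfrac{17}{25}\big)^2\le BJ,\qquad J=\int_{|\vec y|<2}\Pi^2\,d^3y .
\end{equation}
Let $\theta=\arctan2$. For $n=0,\dots,4$ the integrals $\int_0^2\zeta^ny^2dy$ are
\begin{equation}
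\tfrac83,\quad4-2\theta,\quad2\theta-\tfrac45,\quad\theta+\tfrac6{25},\quad\theta+\tfrac{154}{375}.
\end{equation}
Since $\Pi^2=\zeta^4+2.8\zeta^3+0.52\zeta^2-2.016\zeta+0.5184$, we obtain
\begin{equation}
J=4\pi\Big(\frac{1109}{125}\,\theta-\frac{11278}{1875}\Big)<47.85 .
\end{equation}
Equations (\ref{ell}) and (\ref{CS}) now give
\begin{equation}
k\,\eta^{1/4}\le\frac3{20\pi}\Big(\frac9{20}\Big)^{1/4}J\,\frac{\tau^{5/4}}{(\tau+17/25)^2}.
\end{equation}
The factor in front of $J$ is below $0.03911$. The last fraction is largest at $\tau=17/15$, where it is below $0.3557$. The product is below $0.666$, which proves our main result.

\medskip\noindent{\bf Result 1.} {\em For any number of components, masses, trap frequencies, trap centers and coupling constants, every stable state satisfies}
\begin{equation}\label{main}
k<0.666\ \eta^{-1/4}.
\end{equation}

For two species with equal masses, frequencies and atom numbers this gives $k<0.793$, however strong the repulsion. For equal masses and frequencies and fixed $a_{11}<0$ it gives
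\begin{equation}
N_1<\Big(\frac{2a_0}{3|a_{11}|}\Big)^{4/5}N^{1/5},
\end{equation}
so the critical number cannot be proportional to the size of a surrounding cloud.

The proof also covers anisotropic traps with common principal axes and frequencies $\omega_{ja}$. The right side of Eq.~(\ref{moment}) then becomes $4\sum_a\eta_a\langle x_af\rangle^2$, with $\eta_a=N_1\omega_{1a}^4/\sum_jN_jm_j\omega_{ja}^2$. Using the weighted Cauchy-Schwarz inequality in Eq.~(\ref{trace}), we find that Eq.~(\ref{main}) holds with $\eta$ equal to the harmonic mean of the $\eta_a$.

\subsection{Low energy eigenmodes}

Let all $\omega_j=1$, with arbitrary masses, and let $\psi$ be stable and nodeless with lowest frequency $\Omega$. By Eq.~(\ref{Omega}) the form
\begin{equation}
Q_\Omega(p)=Q(p)-4\Omega^2\langle p,H^{-1}p\rangle
\end{equation}
is nonnegative on real admissible $p$. The identity $H_j(x_a\psi_j)=-2\partial_a\psi_j/m_j$ and Eq.~(\ref{Kohn}) give
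\begin{equation}
Q_\Omega(\partial_a\psi,p)=(1-\Omega^2)\,Q(\partial_a\psi,p).
\end{equation}
In particular $\Omega\le1$. Inserting the same perturbation $p_f+\vec b\cdot\nabla\psi$ as before, we get
\begin{equation}
Q_\Omega(p_f)\ge4\eta(1-\Omega^2)N_1|\langle\vec xf\rangle|^2 .
\end{equation}
For every unit vector $\vec e$, the function $\chi=(\vec e\cdot\vec x)\psi_1$ has $\langle\chi,H_1\chi\rangle=N_1$. The Cauchy-Schwarz inequality therefore gives $\langle p_f,H^{-1}p_f\rangle\ge N_1|\langle\vec xf\rangle|^2$. Thus Eq.~(\ref{moment}) holds with $\eta$ replaced by $\eta+(1-\eta)\Omega^2$, and the rest of the proof is unchanged.

\medskip\noindent{\bf Result 2.} {\em For equal trap frequencies, the lowest excitation frequency of a stable nodeless state with $k>0$ satisfies}
\begin{equation}
\eta+(1-\eta)\,\Omega^2<(0.666/k)^4 .
\end{equation}

In particular $\Omega<(2/3k)^2$, however many atoms are added. Strong stabilization always comes with a soft collective mode.

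\section{Isotropic traps and equal masses: coinciding trap centers}\label{concentric}

\subsection{Equations}

From now on $K=2$ and $m_j=\omega_j=1$, so that $\eta=N_1/N$. Let $k_{\max}(\eta)$ be the supremum of $k$ over all strictly stable states, with $a_{12}$, $a_{22}$ and the trap centers free. We define $k_1$ as the same supremum for a single condensate. It is finite by Result~1, and positive because the oscillator ground state stays strictly stable under a weak interaction.

To bound $k_{\max}$ from below we take $\vec c_j=0$ and $\psi_j=\sqrt{N_j}\,\phi$, where $\phi>0$ is a normalized solution of
\begin{equation}\label{single}
H_0\phi\equiv(-\nabla^2+r^2+G\phi^2-\mu)\phi=0 .
\end{equation}
For any real $D$ this is a stationary state of the mixture with
\begin{equation}\label{param}
g_{12}=\frac{G-D}N,\qquad N_jg_{jj}=D+N_jg_{12}.
\end{equation}
The corresponding attraction is
\begin{equation}\label{kGD}
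8\pi k=-\eta G-(1-\eta)D .
\end{equation}

The matrix $\sqrt{N_jN_l}\,g_{jl}$ has the eigenvalues $G$ and $D$. On real perturbations $Q$ therefore splits into an in-phase part $H_0+2G\phi^2$ and an out-of-phase part $H_0+2D\phi^2$, both restricted to functions orthogonal to $\phi$. The mixture is strictly stable if and only if $\phi$ is strictly stable as a single condensate and
\begin{equation}\label{kappa}
D>-\frac\kappa2,\qquad\kappa=\inf_{\int\phi^2f=0}\frac{\int\phi^2|\nabla f|^2}{\int\phi^4f^2}.
\end{equation}

\subsection{Equilibrium states near collapse}

We first show that repulsion does raise the threshold. Take strictly stable single condensates $\phi_n$ whose values of $k$ tend to $k_1$. Rotations do not change the energy, so strict stability forces $\phi_n$ to be radial. The operator $L=H_0+2G\phi_n^2$ is positive on functions odd in $x_1$, and
\begin{equation}\label{odd}
L(-\partial_1\phi_n)=2x_1\phi_n .
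\end{equation}
The maximum principle in the half space $x_1>0$ shows that $\phi_n$ is nonincreasing in $r$.

Let $T$, $V$ and $I$ be the kinetic, trap and interaction energies per atom. Equation (\ref{width}) gives $V\le3/2$. Under a dilation the energy becomes $\lambda^2T+\lambda^{-2}V+\lambda^3I$. Stationarity and stability at $\lambda=1$ give $T\le5V$, as in Ref.~\cite{Kim}. The energy space is compactly embedded in $L^2$ and $L^4$. By Eq.~(\ref{single}), a subsequence thus converges in the energy space to a stable, positive, radially nonincreasing solution with $k=k_1$ and chemical potential $\mu_*$.

Write $U=\sqrt{8\pi k}\,\phi$, so that $(-\nabla^2+r^2-U^2)U=\mu U$ and $LU=-2U^3$. Since $\langle U,LU\rangle<0$ and $L\ge0$ on $U^\perp$, the operator $L$ has exactly one negative eigenvalue.

We claim that $L$ is invertible at the limit. Testing Eq.~(\ref{odd}) with the lowest odd eigenfunction shows that $L$ is positive for angular momentum one, and hence for all higher angular momenta. A radial zero mode $e$ would be the second radial eigenfunction, with a single sign change at some $r_0$. It would be orthogonal to $LU=-2U^3$. It would also be orthogonal to $U$, since otherwise a combination $U-ce$ would be a negative direction in $U^\perp$. But $eU[U^2-U^2(r_0)]$ has one sign and does not vanish identically, which is a contradiction.

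The nearby solutions therefore form an analytic curve $U(\mu)$. Let $P(\mu)=\int U^2$, so that $P(\mu_*)=8\pi k_1$ and $P'=2\langle U,L^{-1}U\rangle$. We use the Vakhitov-Kolokolov criterion \cite{VK}: an invertible self-adjoint operator $A$ with exactly one negative eigenvalue is positive on $U^\perp$ if and only if $\langle U,A^{-1}U\rangle<0$. Near $\mu_*$, strict stability is thus equivalent to $P'<0$.

By the definition of $k_1$ we cannot have $P'<0$ at $\mu_*$ or on an interval ending there. The $\phi_n$ lie on the curve for large $n$. By analyticity, $P'<0$ just above $\mu_*$, $P'(\mu_*)=0$, and
\begin{equation}\label{fold}
\frac{P(\mu_*)-P(\mu)}{|P'(\mu)|}\to0\qquad(\mu\downarrow\mu_*).
\end{equation}

Now choose $G=-P(\mu)$ and $D=G-\epsilon$. The out-of-phase operator is $A=L-2\epsilon\phi^2$, and $\langle U,A^{-1}U\rangle=P'/2+O(\epsilon)$ uniformly near $\mu_*$. The mixture is therefore strictly stable for $\epsilon=c|P'|$ with a small fixed $c>0$. Equation (\ref{kGD}) gives $8\pi k=P+(1-\eta)c|P'|$, which exceeds $P(\mu_*)$ for $\mu$ close to $\mu_*$, by Eq.~(\ref{fold}). Hence
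\begin{equation}\label{strict}
k_{\max}(\eta)>k_1\qquad(0<\eta<1).
\end{equation}
These states have $a_{12}>0$, and $a_{11}=a_{22}$ when $N_1=N_2$. The qualitative conclusion of Ref.~\cite{Busch} is thus correct for the full equations.

\subsection{Stability for a large second component}

For $G>0$, $\phi$ is the ground state. It is radially nonincreasing \cite{LSY}, and strictly stable because $H_0+2G\phi^2\ge H_0$. Put $R=\sqrt\mu$, $\vec x=R\vec s$ and $n(s)=G\phi^2/\mu$. As $\mu\to\infty$, $n$ converges uniformly to the Thomas-Fermi profile $n_0=\max(1-s^2,0)$ \cite{Gallo}. We have
\begin{equation}\label{scaling}
G=R^5\int n,\qquad\kappa=R\,\Lambda(n)\int n ,
\end{equation}
where $\Lambda(n)$ is the infimum of $\int n|\nabla f|^2/\int n^2f^2$ under the constraint $\int nf=0$. We now show that $\liminf\Lambda(n)\ge12$.

{\em The tail.} Let $W=s^2n$. For $s\ge2$, Eq.~(\ref{single}) gives
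\begin{equation}
(\sqrt W)''=\mu^2(s^2+n-1)\sqrt W\ge\sqrt W .
\end{equation}
Since $W$ decays, it follows that $W'\le-2W$ there. In particular $\int n\to8\pi/15$. Because $n$ is nonincreasing, we also get $\int_s^\infty W\le32\,W(s)$ for all $s\ge\frac12$. For $F(\frac12)=0$, an integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}
\int_{1/2}^\infty WF^2\,ds\le64^2\int_{1/2}^\infty WF'^2\,ds .
\end{equation}
We apply this along each ray, and join it by a cutoff to the Poincar\'e inequality of the ball $s\le\frac34$. The result is $\int nf^2\le C\int n|\nabla f|^2$ whenever $\int nf=0$, with $C$ independent of large $\mu$.

{\em The limit.} Take a sequence with $\mu\to\infty$, $\int nf=0$, $\int n^2f^2=1$ and $\int n|\nabla f|^2$ bounded. On compact subsets of the unit ball, a subsequence converges weakly in $H^1$ and strongly in $L^2$. Since $\int nf^2$ is bounded, the region $s>1-\delta$ contributes only $O(\delta)+o(1)$ to $\int nf$ and $\int n^2f^2$. Both constraints survive in the limit, and so $\liminf\Lambda(n)\ge\Lambda(n_0)$.

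{\em Nonradial modes.} We expand $f$ in spherical harmonics and put $v=1-s^2$. The function
\begin{equation}
Z=s\,(12+6v+6v^2+2v^3+v^4)
\end{equation}
is positive on $0<s\le1$ and satisfies
\begin{align}
-\frac{(s^2vZ')'}{s^2}&+\frac{2vZ}{s^2}-12v^2Z\nonumber\\
&=s\,(12v^2+34v^4-24v^5-12v^6)\ge0 .
\end{align}
Multiply by $s^2F^2/Z$, integrate, and use $Z'(F^2/Z)'\le F'^2$. For finite energy the boundary terms vanish, because $sF^2\to0$ at $s=0$ and $F^2=O(|\ln v|)$ at $s=1$. We obtain
\begin{equation}
\int_0^1v\,(s^2F'^2+2F^2)\,ds\ge12\int_0^1v^2s^2F^2\,ds ,
\end{equation}
which covers all nonzero angular momenta.

{\em Radial modes.} Let $w=s^2v$, $w_0=\int_0^1w$ and $\int_0^1wf=0$. A standard variance estimate \cite{Cacoullos} gives
\begin{align}
w_0\int_0^1wf^2&=\iint_{a<b}w(a)w(b)\,[f(b)-f(a)]^2\nonumber\\
&\le\iint_{a<b}w(a)w(b)(b^2-a^2)\int_a^b\frac{f'^2}{2s}\,ds\nonumber\\
&=\frac{w_0}{14}\int_0^1s^2v^2f'^2\,ds .
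\end{align}
In the last step we used that $s^2$ has $w$-mean $\frac37$ and that $\int_s^1w(b)(b^2-\frac37)\,db=s^3v^2/7$. Since $v\le1$, the quotient is at least $14$ for radial $f$. Altogether $\Lambda(n_0)\ge12$.

We now let $D\downarrow-\kappa/2$ in Eq.~(\ref{kGD}) and choose $R^4=6/(5\eta)$. For $\eta\to0$, Eq.~(\ref{scaling}) gives
\begin{equation}
k_{\max}\ge\frac{6R-\eta R^5}{15}-o(R)=\frac8{25}\Big(\frac6{5\eta}\Big)^{1/4}[1-o(1)] .
\end{equation}
The coefficient of $\eta^{-1/4}$ is $0.3349\ldots$. Together with Eqs.~(\ref{main}) and (\ref{strict}), this gives the following.

\medskip\noindent{\bf Result 3.} {\em For two components, $k_{\max}(\eta)>k_1$ for all $0<\eta<1$, and $\eta^{1/4}k_{\max}(\eta)$ lies between two positive constants. For sufficiently small $\eta$,}
\begin{equation}
\tfrac13\,\eta^{-1/4}<k_{\max}(\eta)<\tfrac23\,\eta^{-1/4}.
\end{equation}

\subsection{Long range interspecies forces}

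The proof of Result~1 uses only the translation invariance of the interspecies interaction. It therefore also applies to rapidly decaying states when that interaction is a smooth pair potential with bounded second derivatives. In this larger class the constant is close to optimal for every $\eta$.

To see this, take $g_{22}=0$ and the interspecies potential $-|\vec x-\vec x'|^2/N$, of the type used in harmonic interaction models \cite{Alon}. Centered clouds then feel traps with squared frequencies $\nu_j^2=N_j/N$. Put species 2 in its oscillator ground state, and species 1 in a rescaled stable single-condensate state with parameter $k'$. Then $k=k'\eta^{-1/4}$.

With $\vec X_j=\int\vec x\,{\rm Re}(\psi_j^*u_j)$ we have
\begin{equation}
Q=Q_1+Q_2+8\vec X_1\cdot\vec X_2/N,
\end{equation}
where $Q_j\ge0$ belongs to cloud $j$ in its effective trap. Equation (\ref{Kohn}) for one component and the Cauchy-Schwarz inequality give $Q_j\ge4\nu_j^2|\vec X_j|^2/N_j=4|\vec X_j|^2/N$. Hence $Q\ge4|\vec X_1+\vec X_2|^2/N$, and the state is stable.

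The best constant in this class thus lies between $k_1$ and $0.666$. With the published value $k_1\approx0.575$, these differ by $16\%$.

\section{Isotropic traps and identical condensates: arbitrary displacement}\label{displaced}

\subsection{Equations}

We finally take $N_1=N_2$ and $a_{11}=a_{22}\le0$, and put $\vec c_1=-\vec c_2=\vec\alpha/2$. This is the attractive half of the phase diagram studied in Ref.~\cite{Busch}. In this section the $\psi_j$ are normalized to one and $\rho_j=|\psi_j|^2$. The coupling constants become
\begin{equation}
g=-8\pi k,\qquad\gamma=8\pi q,\qquad q=N_1a_{12}/a_0 .
\end{equation}

Consider a stable state. By Sec.~\ref{basic} it is nodeless and $H_j\ge0$. Stationarity under a common translation shows that the two centers of mass are opposite; we call them $\pm\vec d/2$. Let $S_j$ be the mean square radius of $\rho_j$ about its center of mass. Equation (\ref{width}) gives $S_j\le3/\sqrt2$.

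The inequality $\langle\psi_2,H_1\psi_2\rangle+\langle\psi_1,H_2\psi_1\rangle\ge0$, together with $H_j\psi_j=0$, reads
\begin{equation}\label{swap}
(g-\gamma)\int(\rho_1-\rho_2)^2\le2\vec\alpha\cdot\vec d .
\end{equation}
Under a common dilation about the origin the energy becomes, up to a constant,
\begin{equation}
\lambda^2T+\lambda^3I+\lambda^{-2}(S_1+S_2+d^2/2)-\lambda^{-1}\vec\alpha\cdot\vec d ,
\end{equation}
where $I=\frac g2\int(\rho_1^2+\rho_2^2)+\gamma\int\rho_1\rho_2$. At $\lambda=1$ the first derivative vanishes and the second is nonnegative. Eliminating $T$ gives
\begin{equation}\label{dil}
-3I\le8(S_1+S_2)+4d^2-3\vec\alpha\cdot\vec d .
\end{equation}
We add $\frac23$ of Eq.~(\ref{dil}) to Eq.~(\ref{swap}) and drop the nonnegative term $-2g\int\rho_1\rho_2$ on the left:
\begin{equation}\label{gam}
-\gamma\int(\rho_1^2+\rho_2^2)\le\frac{16}3(S_1+S_2)+\frac83d^2 .
\end{equation}

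\subsection{Limits of stability}

For $\gamma<0$ we have $d\le\alpha$, by the moving plane method for cooperative systems \cite{Busca}. Take a half space whose closure contains neither trap center, and let $\vec x^*$ be the mirror image of $\vec x$ in its boundary. In this half space the differences $\delta_j=\psi_j(\vec x^*)-\psi_j(\vec x)$ obey
\begin{align}
(-\nabla^2+V_j-\mu_j)\delta_j&-\sum_lb_{jl}\delta_l\nonumber\\
&=[V_j(\vec x)-V_j(\vec x^*)]\,\psi_j(\vec x^*)>0,
\end{align}
with bounded $b_{jl}\ge0$.

Testing with the negative parts of the $\delta_j$ shows that these parts vanish if their support lies far from the origin, apart from a set of small measure. Hence $\delta_j\ge0$ for distant planes. Whenever $\delta_j\ge0$, the strong maximum principle gives $\delta_j>0$, and the same test lets the plane move further in. So $\delta_j\ge0$ for every such half space. Both centers of mass therefore lie on the segment between the trap centers.

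The Cauchy-Schwarz inequality with the positive part of $\frac73S_j-r^2$, where $r$ is measured from the center of mass, gives
\begin{equation}
\int\rho_j^2\ge\frac{15}{14\pi}\Big(\frac3{7S_j}\Big)^{3/2}>0.0309 .
\end{equation}
Equation (\ref{gam}) now yields $1.55\,|q|\le16\sqrt2+\frac83\alpha^2$, and hence $|q|<15+2\alpha^2$.

\subsection{Equilibrium states}

First let $q\ge0$ and $k\le1/7$. Following Ref.~\cite{NTV2}, we minimize the energy under a restriction on the kinetic energies, here $T_j\le25$. The minimum is attained by compactness. The uncertainty relation and the sharp Sobolev inequality \cite{Talenti}, which gives $\int\rho_j^2\le4T_j^{3/2}/(3\sqrt3\,\pi^2)$, imply
\begin{gather}
E\ge F(T_1)+F(T_2),\nonumber\\
F(T)=T+\frac9{4T}-0.1401\,T^{3/2}.
\end{gather}
For $T\le4$ we have $F\ge0.719\,T+9/(4T)>2.5$. For $4\le T\le25$ the concavity of $T-0.1401\,T^{3/2}$ gives the same bound. Since $F(25)>7.5$, it follows that $E>10$ whenever some $T_j=25$.

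On the other hand, put each species in one lobe of an oscillator $p$ state, with the two lobes pointing away from each other. The supports are disjoint, $T_j=\frac52$ and $E\le10$. The restricted minimum is thus an interior one, and it is a stable state.

Next let $k$ and $\epsilon=|q|/(1+\alpha^2)$ be small, and put $h_j=-\nabla^2+V_j$. The norm $\|h_j\psi\|_2$ controls $\|\psi\|_\infty$, $\|\psi\|_6$ and $\|V_j\psi\|_2$. At every point one of the two potentials is at least $\alpha^2/4$. For $l\ne j$ this gives
\begin{equation}
\|\chi\chi'\psi\|_2\le\frac C{1+\alpha^2}\,\|h_l\chi\|_2\,\|h_l\chi'\|_2\,\|h_j\psi\|_2 .
\end{equation}
The nonlinear terms are therefore $O(k+\epsilon)$ in these norms, uniformly in $\alpha$. The implicit function theorem gives a stationary state within $O(k+\epsilon)$ of the two oscillator ground states.

For this state
\begin{equation}
|\gamma|\int\rho_l|u_j|^2\le C\epsilon\,\langle u_j,h_ju_j\rangle .
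\end{equation}
For $\alpha\le1$, and in the region $V_j\ge\alpha^2/4$, this follows from the bound on $\|\psi_l\|_\infty$. In the remaining region $\|\rho_l\|_{3/2}\le\|\psi_l\|_2\|\psi_l\|_6=O(\alpha^{-2})$, and we use the Sobolev inequality for $u_j$. The mixed term of $Q$ is then controlled by the Cauchy-Schwarz inequality. So $Q$ is a small relative perturbation of the oscillator form $\sum_j\langle u_j,(h_j-3)u_j\rangle$. The oscillator has a gap above its ground state, and the state is strictly stable.

\medskip\noindent{\bf Result 4.} {\em There is a universal $c>0$ such that, for two identical condensates with $k\ge0$ and any displacement $\alpha$:}

\noindent(a) {\em no stable state exists if $k\ge0.793$ or if $q\le-(15+2\alpha^2)$;}

\noindent(b) {\em a stable state exists if $k\le c$ and $q\ge-c\,(1+\alpha^2)$. For $q\ge0$ it suffices that $k\le1/7$.}
\medskip

The tolerable interspecies attraction thus grows quadratically with the displacement. In the Gaussian model the coupling is multiplied by an exponentially small overlap, so that an exponentially large attraction appears to be harmless. That model omits the transfer of atoms into the potential well made by the other cloud, which is the process tested in Eq.~(\ref{swap}).

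\section{Conclusions}

We have replaced the Gaussian closure of the moment equations by an inequality that holds in every stable state of a harmonically trapped mixture. It limits the attraction of any component to $k<0.666\,\eta^{-1/4}$ and shows that a large $k$ requires a soft collective mode. Two components with contact interactions already attain the exponent $1/4$. For two identical condensates, repulsion does raise the collapse threshold, but never beyond $0.793$, about $38\%$ above the numerical single-condensate value. In displaced traps the critical interspecies attraction is of order $1+\alpha^2$ for small $k$.

The optimal constants remain undetermined. Our statements concern stationary mean-field states that are energetically stable, which for nodeless states is the same as having real excitation frequencies. They do not cover driven gases, long-lived saddle points with nodes or vortices, or stabilization by quantum fluctuations \cite{Petrov}.

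\end{document}
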